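# A complete answer to Shemetkov's question on 𝔉-maximal subgroups and the generalized 𝔉-hypercentre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Skiba determined the hereditary saturated formations 𝔉 for which the intersection of the 𝔉-maximal subgroups of every finite group is its π𝔉-hypercentre. We solve this problem for arbitrary classes of groups, assuming neither heredity nor saturation. In particular, we answer Shemetkov's 1995 question for all solubly saturated formations. We show that every solution is normally hereditary and that every saturated solution is hereditary. We also give a negative answer to a question of Vasil'ev.

## 1. Introduction

Groups are finite unless stated otherwise. Throughout, 𝔉 is a class of groups containing the trivial group, and π is a non-empty subset of the set ℙ of primes. We write $\mathfrak G$, $\mathfrak G_{\pi'}$, $\mathfrak N$, $\mathfrak N_p$ for the classes of all groups, π′-groups, nilpotent groups and $p$-groups. A group is *𝔛-critical* if it is not in 𝔛 but all its proper subgroups are.

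A chief factor $M$ of $G$ is *𝔉-central* if $M\rtimes (G/C_G(M))\in\mathfrak F$, and *eccentric* otherwise. The same terms apply to simple modules. A *π-factor* is a chief factor whose order is divisible by a prime in π.

Let $Z_{\pi\mathfrak F}(G)$ be the largest normal subgroup of $G$ below which all π-factors of $G$ are 𝔉-central, and put $Z_{\mathfrak F}=Z_{\mathbb P\mathfrak F}$. Let $\mathrm{Int}_{\mathfrak F}(G)$ be the intersection of the 𝔉-maximal subgroups of $G$. Call 𝔉 a **π-solution** if
$$\mathrm{Int}_{\mathfrak F}(G)=Z_{\pi\mathfrak F}(G)\quad\text{for every group }G.$$

For a solubly saturated formation 𝔉, let $F(p)$ denote the values of its canonical definition (see §6), and let $\mathfrak F_l$ be its largest saturated subformation.

### Known results

Baer proved that 𝔑 is a ℙ-solution. In 1995 Shemetkov asked which normally hereditary solubly saturated formations are ℙ-solutions [9, Question 1]. Skiba [15] settled the hereditary saturated case; for soluble groups see also Beidleman and Heineken [1]. Guo and Skiba extended this as follows.

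> **Theorem A of [7].** Let 𝔉 be a hereditary saturated formation with $(1)\ne\mathfrak F\ne\mathfrak G$ and $\pi\subseteq\pi(\mathfrak F)$. Then 𝔉 is a π-solution if and only if $\mathfrak N\subseteq\mathfrak F=\mathfrak G_{\pi'}\mathfrak F$ and, for each $p\in\pi$, every $F(p)$-critical group lies in 𝔉.

Later work treats particular non-saturated families, for π = ℙ.

* Murashka [9, 10] handled quasi-𝔉-groups and other formations obtained from a hereditary saturated formation by admitting non-abelian chief factors of prescribed ranks.
* Murashka and Vasil'ev [14] handled a family of hereditary formations.
* Murashka [12] obtained further properties of solutions and constructed hereditary non-saturated solutions consisting of soluble groups.
* Murashka and Kuptsova [13, Theorem 5] gave a chief-factor test for $\mathrm{Int}_{\mathfrak F}$ for a family of hereditary formations. Like condition (b) below, it tests subgroups belonging to a saturated homomorph.

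In 2015 Vasil'ev asked whether $\mathfrak F_l$ is a ℙ-solution whenever 𝔉 is a normally hereditary solubly saturated ℙ-solution [9, Question 2(2)]. It is proved in [9] that this holds if $\mathfrak F_l$ is hereditary and contains every $F(p)$.

I know of no earlier criterion covering all hereditary formations, all saturated formations, or all the formations in Shemetkov's question.

### New results

A *monolith* $(G,N)$ is a group $G$ with a unique minimal normal subgroup $N$, where $N\not\le\Phi(G)$. Thus either $N$ is non-abelian and $C_G(N)=1$, or $G=N\rtimes A$ with $N$ a faithful simple $A$-module. It is a *π-monolith* if $N$ is a π-factor.

A *Frattini extension* of $B$ is a group $E$ with an epimorphism $E\to B$ whose kernel lies in $\Phi(E)$. Put
$$\mathfrak F_\Phi=\{B:\text{ every Frattini extension of }B\text{ lies in }\mathfrak F\}.$$
Finally, consider the condition

**(Z)** $\quad\mathfrak F=\{G: Z_{\pi\mathfrak F}(G)=G\}$.

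For π = ℙ, this says that 𝔉 is a $Z$-saturated formation in the sense of [11].

**Theorem 1.** *For any class 𝔉 containing the trivial group, the following are equivalent.*

**(a)** *𝔉 is a π-solution.*

**(b)** *(Z) holds, and a π-monolith $(G,N)$ lies in 𝔉 if and only if every subgroup $H$ with $N\le H\le G$ and $H/N\in\mathfrak F_\Phi$ lies in 𝔉.*

**(c)** *(Z) holds, and every π-monolith $(G,N)$ satisfies:*

* **(c1)** *if $G\in\mathfrak F$, then $N\le Z_{\mathfrak F}(H)$ whenever $N\le H\le G$;*
* **(c2)** *if $G\notin\mathfrak F$ and $N\le Z_{\mathfrak F}(H)$ whenever $N\le H<G$, then $G/N\in\mathfrak F_\Phi$.*

*Moreover, every π-solution is a normally hereditary formation and contains all subgroups of its soluble members.*

Condition (c2) is the general form of the boundary condition of Skiba and Guo–Skiba. Although $\mathfrak F_\Phi$ is defined by infinitely many extensions, membership in it has a finite test.

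**Proposition 2.** *Suppose $\mathfrak F=\{G:Z_{\mathfrak F}(G)=G\}$, which is the case whenever (Z) holds. Then $B\in\mathfrak F_\Phi$ if and only if $B\in\mathfrak F$ and, for each prime $p$ dividing $|B|$, one of the following holds:*

* *$B$ is $p$-supersoluble with cyclic Sylow $p$-subgroups;*
* *the regular wreath product $C_p\wr(B/O_{p',p}(B))$ lies in 𝔉.*

The case π = ℙ of the next theorem answers Shemetkov's question.

**Theorem 3.** *A solubly saturated formation 𝔉 is a π-solution if and only if the following hold.*

1. *$\mathfrak G_{\pi'}\mathfrak F=\mathfrak F$.*
2. *For each $p\in\pi$, $F(p)$ is hereditary and every $F(p)$-critical group lies in $\mathfrak F_l$.*
3. *Let $(G,N)$ be a π-monolith with $N$ non-abelian. If $G\in\mathfrak F$, then all subgroups containing $N$ lie in 𝔉. If $G\notin\mathfrak F$ but all proper subgroups containing $N$ lie in 𝔉, then $G/N\in\mathfrak F_l$.*

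For saturated formations, the heredity assumed in Theorem A becomes a conclusion.

**Theorem 4.** *A saturated formation 𝔉 is a π-solution if and only if 𝔉 is hereditary, $\mathfrak G_{\pi'}\mathfrak F=\mathfrak F$, and every $F(p)$-critical group with $p\in\pi$ lies in 𝔉.*

**Theorem 5.**

1. *There is a hereditary solubly saturated ℙ-solution 𝔉 such that $\mathfrak F_l$ is not a ℙ-solution. Thus Vasil'ev's question has a negative answer.*
2. *There is a ℙ-solution that is neither hereditary nor solubly saturated.*

The main new tool is Lemma 8, which realizes any 𝔉-subgroup as the image of an 𝔉-maximal subgroup without assuming heredity. The proof of Theorem 1 uses only textbook facts, for which see [3].

## 2. Preliminaries

We use the Barnes–Kegel theorem [3, IV.1.5]: if 𝔉 is a formation, then every chief factor of an 𝔉-group is 𝔉-central. Fibre products are written $A\times_Q B$.

**Lemma 6.** *Assume (Z).*

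1. *𝔉 is a formation, and $\mathfrak F=\{G:Z_{\mathfrak F}(G)=G\}$.*
2. *If $N\trianglelefteq G$, $N\le Z_{\pi\mathfrak F}(G)$ and $G/N\in\mathfrak F$, then $G\in\mathfrak F$.*
3. *$\mathfrak F_\Phi$ is contained in 𝔉 and is closed under Frattini extensions and quotients. If $X\to B$ is an epimorphism and $B\in\mathfrak F_\Phi$, then some $\mathfrak F_\Phi$-subgroup of $X$ maps onto $B$.*

*Proof.* By the Jordan–Hölder theorem, the property that all π-factors are 𝔉-central passes to quotients, to subdirect products, and to the extensions in (2). With the Barnes–Kegel theorem, this gives (1) and (2).

Clearly $\mathfrak F_\Phi\subseteq\mathfrak F$. A composite of Frattini extensions is a Frattini extension. A subgroup of $X$ minimal subject to mapping onto $B$ is a Frattini extension of $B$.

It remains to treat quotients. Let $Q$ be a quotient of $B\in\mathfrak F_\Phi$, and let $E$ be a Frattini extension of $Q$. Some 𝔉-subgroup of $B\times_QE$ maps onto $B$. Its image in $E$ maps onto $Q$, so equals $E$. Hence $E\in\mathfrak F$. ∎

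**Hypercentral action.** Let $M=R/S$ with $R,S\trianglelefteq X$, and let $U\le X$. Say that $U$ is *hypercentral on $M$* if $M\le Z_{\mathfrak F}(UR/S)$. This depends only on the subgroup of $\mathrm{Aut}(M)$ generated by $\mathrm{Inn}(M)$ and the automorphisms induced by $U$.

Suppose $M$ is a direct power of a simple group, and let $M_1,\dots,M_k$ be the factors of a $U$-invariant normal series of $M$. Then $M$ induces only inner automorphisms on each $M_i$. Hence

$$U\text{ is hypercentral on }M\iff U\text{ is hypercentral on every }M_i. \tag{†}$$

Each non-trivial $M_i$ has the same prime divisors as $M$.

**The monolith of a chief factor.** Let $M$ be a chief factor of $X$, and put $C=C_X(M)$. Define $\hat X=X/C$ if $M$ is non-abelian, and $\hat X=M\rtimes X/C$ if $M$ is abelian. Identify $M$ with the socle of $\hat X$, so that $(\hat X,M)$ is a monolith.

If 𝔉 is a formation, then $M$ is 𝔉-central in $X$ if and only if $\hat X\in\mathfrak F$. In the non-abelian case this follows from $M\rtimes\hat X\cong\hat X\times_{\hat X/M}\hat X$.

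For $U\le X$ put $\hat U=M\cdot(UC/C)\le\hat X$. The natural epimorphism $X\to\hat X/M$ maps $U$ onto $\hat U/M$. Also, $U$ is hypercentral on $M$ if and only if $M\le Z_{\mathfrak F}(\hat U)$.

## 3. Two covering lemmas

**Lemma 7.** *Let 𝔉 be a formation. For every group $A$ there is an epimorphism $X\to A$, with nilpotent kernel, that maps every 𝔉-subgroup of $X$ onto an $\mathfrak F_\Phi$-group.*

*Proof.* Choose an epimorphism $\rho:L\to A$, where $L$ is a free group of finite rank. For each $B\le A$ with $B\notin\mathfrak F_\Phi$, choose a Frattini extension $\varepsilon_B:E_B\to B$ with $E_B\notin\mathfrak F$. The group $\rho^{-1}(B)$ is free, so the restriction of ρ to it lifts to a homomorphism $\lambda_B:\rho^{-1}(B)\to E_B$.

Let $K$ be the intersection of $\ker\rho$ with all $L$-conjugates of all the subgroups $\ker\lambda_B$. Then $X=L/K$ is finite and maps onto $A$. The kernel embeds in a direct product of copies of the nilpotent groups $\ker\varepsilon_B$.

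Suppose $U\le X$ maps onto some $B\notin\mathfrak F_\Phi$. Then $\lambda_B$ induces a homomorphism $U\to E_B$ whose image supplements $\ker\varepsilon_B\le\Phi(E_B)$. So $E_B$ is a quotient of $U$, and $U\notin\mathfrak F$. ∎

Wielandt [16, 4.3] used wreath products to realize 𝔛-subgroups as images of 𝔛-maximal subgroups, for classes 𝔛 closed under subgroups, quotients and extensions. The next lemma is inspired by his observation. Its second step makes closure under subgroups and extensions unnecessary.

**Lemma 8.** *Let 𝔉 be a formation containing $C_p$. Suppose some $D\in\mathfrak F$ has an eccentric simple $\mathbb F_pD$-module $Y$. Then, for every group $A$ and every 𝔉-subgroup $B\le A$, there are an epimorphism $\varphi:X\to A$ and an 𝔉-maximal subgroup $W$ of $X$ with $\varphi(W)=B$.*

*Proof.* **Step 1: a wreath product.** Let Δ be the set of right cosets of $B$ in $A$, and let $\delta\in\Delta$ be the coset $B$. Put
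$$Q=(D\wr_\Delta A)\times D.$$
Let $\psi:Q\to A$ be the natural map, and let $\theta:Q\to D$ be the second projection. Through its first factor, $Q$ acts on $D\times\Delta$ and permutes the blocks $D\times\{\gamma\}$, $\gamma\in\Delta$.

For $d\in D$, let $d_\delta$ be the element of the base group with entry $d$ at δ and $1$ elsewhere. It commutes with $B$, so
$$U=\{(d_\delta b,\,d): b\in B,\ d\in D\}$$
is a subgroup isomorphic to $B\times D$. An element $u\in U$ acts on the block over δ as right translation by $\theta(u)$. It fixes pointwise every other block that it stabilizes. We claim that

$$U\cap U^w\le\ker\theta\quad\text{whenever }w\in Q\text{ and }\psi(w)\notin B. \tag{1}$$

Let $u\in U\cap U^w$. Then $wuw^{-1}$ lies in $U$ and stabilizes the block over $\delta\psi(w)^{-1}\ne\delta$, so it fixes that block pointwise. Hence $u$ fixes the block over δ pointwise, and $\theta(u)=1$. This proves (1).

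**Step 2: a $p$-group of class at most two.** Let Ω be the set of right cosets of $U$ in $Q$, and let $\omega\in\Omega$ be the coset $U$. Let $\Omega^{(2)}$ be the set of ordered pairs of *distinct* points of Ω. Define a group
$$P=\mathbb F_p^{\Omega}\times\mathbb F_p^{\Omega}\times\mathbb F_p^{\Omega^{(2)}},\qquad (x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+x*y'),$$
where $(x*y')(\alpha,\beta)=x(\alpha)y'(\beta)$.

Denote the standard basis elements of the three factors by $x_\alpha$, $y_\alpha$, $z_{\alpha,\beta}$. They have order $p$, the third factor $P_0$ is central in $P$, and
$$[x_\alpha,y_\alpha]=1,\qquad [x_\alpha,y_\beta]=z_{\alpha,\beta}\quad(\alpha\ne\beta).$$
The group $Q$ acts on $P$ by permuting indices. Put $X=P\rtimes Q$, and let $\varphi:X\to A$ be induced by ψ. The subgroup
$$\langle x_\omega,y_\omega\rangle U\cong C_p\times C_p\times B\times D$$
lies in 𝔉. Let $W$ be an 𝔉-maximal subgroup of $X$ containing it. Then $B\le\varphi(W)$.

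**Step 3: the image of $W$.** Suppose that $g\in W$ and $\varphi(g)\notin B$. Let $w$ and $\overline W$ be the images of $g$ and $W$ in $Q$. Then $\omega w\ne\omega$ and $y_\omega^{\,g}\in y_{\omega w}P_0$. Therefore
$$z_{\omega,\omega w}=[x_\omega,y_\omega^{\,g}]\in W.$$

The normal closure $V$ of this element in $W$ is the permutation $\mathbb F_p\overline W$-module on the orbit of $(\omega,\omega w)$. The stabilizer of this pair is $U\cap U^w$, which lies in $\ker\theta$ by (1). Also $\theta(\overline W)=D$, since $U\le\overline W$. Hence
$$z_{\omega h,\,\omega wh}\longmapsto\theta(h)\qquad(h\in\overline W)$$
defines a module epimorphism $V\to\mathbb F_pD$.

As $Y$ is a quotient of $\mathbb F_pD$, the group $W$ has a chief factor isomorphic to $Y$, on which it acts as $D$ does. This factor is eccentric, which contradicts the Barnes–Kegel theorem. So $\varphi(W)=B$. ∎

## 4. Proof of Theorem 1

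### (a) implies (b) and (c)

Assume (a). Since $\mathrm{Int}_{\mathfrak F}(G)=G$ exactly when $G\in\mathfrak F$, condition (Z) holds. So 𝔉 is a formation containing $\mathfrak G_{\pi'}$.

**Step 1.** *If $\mathfrak F\ne\mathfrak G_{\pi'}$ and $\mathfrak F\ne\mathfrak G$, then Lemma 8 applies for some $p\in\pi$.*

Some 𝔉-group has a π-factor, so 𝔉 contains a π-monolith $(G,N)$. Choose $p\in\pi$ dividing $|N|$.

Suppose $C_p\notin\mathfrak F$. Then $N$ is not central in $G$, since otherwise $G=N\cong C_p$. In $X=G\wr C_p$, every 𝔉-subgroup lies in the base group $G^p\in\mathfrak F$. So $Z_{\pi\mathfrak F}(X)=G^p$ by (a). Since $[N,G]=N$, the direct power $N^p$ is a minimal normal subgroup of $X$. It is therefore 𝔉-central, and $X/C_X(N^p)\in\mathfrak F$. But $C_X(N^p)\le G^p$, so this group has $C_p$ as a quotient, a contradiction. Thus $C_p\in\mathfrak F$.

Suppose now that every simple $\mathbb F_pD$-module of every $D\in\mathfrak F$ is 𝔉-central. Let $A$ be any group, and put $V=\mathbb F_pA$ and $X=V\rtimes A$. By Lemma 6(2), $VU\in\mathfrak F$ for every 𝔉-subgroup $U$ of $X$. So $V\le\mathrm{Int}_{\mathfrak F}(X)=Z_{\pi\mathfrak F}(X)$, and every simple $\mathbb F_pA$-module is 𝔉-central.

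The kernels of these modules intersect in $O_p(A)$, so $A/O_p(A)\in\mathfrak F$. Also $O_p(A)\le Z_{\mathfrak F}(A)$. Hence $A\in\mathfrak F$. This contradicts $\mathfrak F\ne\mathfrak G$.

**Step 2.** *If $N\trianglelefteq A$, $N\le Z_{\pi\mathfrak F}(A)$, and $B$ is an 𝔉-subgroup of $A$, then $NB\in\mathfrak F$.*

This is clear if $\mathfrak F=\mathfrak G$. It is also clear if $\mathfrak F=\mathfrak G_{\pi'}$, since $N$ is then a π′-group. Otherwise, Lemma 8 gives an epimorphism $X_0\to A/N$ and an 𝔉-maximal subgroup $W_0$ of $X_0$ with image $NB/N$. Put $X=A\times_{A/N}X_0$. Since $X$ acts on $N\times1$ as $A$ acts on $N$,
$$N\times1\le Z_{\pi\mathfrak F}(X)=\mathrm{Int}_{\mathfrak F}(X).$$

The subdirect product $B\times_{NB/N}W_0$ lies in 𝔉. Let $W$ be an 𝔉-maximal subgroup of $X$ containing it. The projection of $W$ to $X_0$ is an 𝔉-subgroup containing $W_0$, so it equals $W_0$. Hence the projection of $W$ to $A$ lies in $NB$. This projection contains $B$, and it contains $N$ because $N\times 1\le W$. So $NB$ is a quotient of $W$, and $NB\in\mathfrak F$.

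**Step 3.** Let $(G,N)$ be a π-monolith in 𝔉, and let $N\le H\le G$. By Step 2, every 𝔉-maximal subgroup of $H$ contains $N$. So $N\le Z_{\pi\mathfrak F}(H)$ by (a). All chief factors of $H$ below $N$ are π-factors, so (c1) holds. With Lemma 6(2), this also gives the "only if" part of (b).

**Step 4.** Let $(G,N)$ be a π-monolith such that $H\in\mathfrak F$ whenever $N\le H\le G$ and $H/N\in\mathfrak F_\Phi$. Take $X_0\to G/N$ as in Lemma 7, and put $X=G\times_{G/N}X_0$.

Let $U$ be an 𝔉-subgroup of $X$, and let $U_0\in\mathfrak F$ be its projection to $X_0$. The image $H/N$ of $U_0$ in $G/N$ lies in $\mathfrak F_\Phi$, so $H\in\mathfrak F$. Now $(N\times1)U$ is a subdirect product of $H$ and $U_0$, so it lies in 𝔉.

Thus $N\times1\le\mathrm{Int}_{\mathfrak F}(X)=Z_{\pi\mathfrak F}(X)$. Hence $N$ is 𝔉-central in $G$, and $G\in\mathfrak F$. This proves (b).

Finally, let $(G,N)$ be as in (c2). By (b), some $H\ge N$ has $H/N\in\mathfrak F_\Phi$ and $H\notin\mathfrak F$. By Lemma 6(2), $N\not\le Z_{\mathfrak F}(H)$. So $H=G$, which proves (c2).

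### Each of (b) and (c) implies (a)

We first show that each of (b) and (c) implies the following two statements, for every π-factor $M=R/S$ of every group $X$.

**(Res)** If $M$ is 𝔉-central, then every subgroup of $X$ is hypercentral on $M$.

**(Det)** If $M$ is eccentric, then some $\mathfrak F_\Phi$-subgroup of $X$ is not hypercentral on $M$.

*Assume (b).* Let $M$ be eccentric. Then $\hat X\notin\mathfrak F$, so there is $H$ with $M\le H\le\hat X$, $H/M\in\mathfrak F_\Phi$ and $H\notin\mathfrak F$. By Lemma 6(2), $M\not\le Z_{\mathfrak F}(H)$. By Lemma 6(3), $H=\hat T$ for some $\mathfrak F_\Phi$-subgroup $T$ of $X$. This proves (Det).

Now let $M$ be 𝔉-central. For every $\mathfrak F_\Phi$-subgroup $T$ of $X$ we have $\hat T/M\in\mathfrak F_\Phi$. So $\hat T\in\mathfrak F$ by (b), and $T$ is hypercentral on $M$. Suppose some $U\le X$ is not hypercentral on $M$. Then $UR$ has an eccentric chief factor $M_1$ between $S$ and $R$. By (Det), some $\mathfrak F_\Phi$-subgroup of $UR$ is not hypercentral on $M_1$. By (†), it is not hypercentral on $M$, a contradiction. This proves (Res).

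*Assume (c).* Statement (Res) is (c1) applied to $\hat X$.

For (Det), let $M$ be eccentric, and choose $T\le X$ minimal subject to not being hypercentral on $M$. Let $M_1$ be an eccentric chief factor of $TR$ between $S$ and $R$, and let $(G,M_1)$ be its monolith. Hats now refer to this monolith. Since $R$ induces inner automorphisms on $M_1$, the natural map $T\to G/M_1$ is onto.

By minimality and (†), every proper subgroup $T_0<T$ satisfies $M_1\le Z_{\mathfrak F}(\hat T_0)$. In particular $\hat T_0\ne G$, so $T$ is a Frattini extension of $G/M_1$. Every proper subgroup of $G$ containing $M_1$ has the form $\hat T_0$, so (c2) gives $G/M_1\in\mathfrak F_\Phi$. Hence $T\in\mathfrak F_\Phi$, which proves (Det).

*Deduction of (a).* Let $X$ be a group, and put $Z=Z_{\pi\mathfrak F}(X)$ and $I=\mathrm{Int}_{\mathfrak F}(X)$. Both are normal in $X$.

Let $U$ be 𝔉-maximal in $X$. By (Res), the subgroup $UZ$ is hypercentral on every π-factor of $X$ below $Z$. So $Z\le Z_{\pi\mathfrak F}(UZ)$, and $UZ\in\mathfrak F$ by Lemma 6(2). Thus $Z\le U$, and hence $Z\le I$.

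Conversely, let $M$ be a π-factor of $X$ below $I$, and let $T$ be any $\mathfrak F_\Phi$-subgroup of $X$. Choose an 𝔉-maximal subgroup $W\ge T$. Then $I\le W$, and the chief factors of $W$ within $M$ are 𝔉-central. By (Res) for $W$ and by (†), $T$ is hypercentral on $M$. So $M$ is 𝔉-central by (Det). Hence $I\le Z$.

### The last assertion

Let 𝔉 be a π-solution and let $H\le G\in\mathfrak F$, where either $H\trianglelefteq G$ or $G$ is soluble. Intersect a chief series of $G$ with $H$.

For a π-factor $M=R/S$ of this series, $(H\cap R)/(H\cap S)$ is $H$-isomorphic to $M_0=(H\cap R)S/S$. In both cases $M_0$ is an $H$-invariant normal subgroup of $M$. By (Res) and (†), $H$ is hypercentral on $M_0$. The inner automorphisms of $M_0$ are induced by $H$, so the chief factors of $H$ in this section are 𝔉-central. The remaining sections are π′-groups. So $H\in\mathfrak F$ by (Z). ∎

## 5. Proof of Proposition 2

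We use three published results. Let $p$ divide $|B|$.

* There is a profinite Frattini extension $\tilde B\to B$, the universal $p$-Frattini cover, whose kernel $K$ is a free pro-$p$ group of finite rank $d$ [4, Chapter 22].
* Unless $B$ is $p$-supersoluble with cyclic Sylow $p$-subgroups, $d\ge2$ and $C_B(K/\Phi(K))=O_{p'}(B)$ (Griess and Schmid [5, Theorem 3]).
* If $d\ge2$, then for large $i$ the factor $K_i/K_{i+1}$ of the lower $p$-central series of $K$ contains a regular module for $\mathrm{GL}(K/\Phi(K))$ (Bryant and Kovács [2]).

These results are combined in a similar way in [8, Proposition 2.10].

Put $\bar B=B/O_{p',p}(B)$. For $B\in\mathfrak F$, we have $C_p\wr\bar B\in\mathfrak F$ exactly when all simple $\mathbb F_p\bar B$-modules are 𝔉-central.

*Necessity.* Let $B\in\mathfrak F_\Phi$, and suppose the first alternative fails for $p$. For large $i$, every simple $\mathbb F_p\bar B$-module is a composition factor of $K_i/K_{i+1}$. The group $\tilde B/K_{i+1}$ is a finite Frattini extension of $B$, so it lies in 𝔉. Hence all these modules are 𝔉-central.

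*Sufficiency.* Let $E/J=B$ with $J\le\Phi(E)$, and let $M$ be a chief factor of $E$ below $J$. It suffices to show that $M$ is 𝔉-central. By standard properties of the Frattini subgroup, $M$ is a $p$-group for some $p$ dividing $|B|$, and $O_{p',p}(E)/J=O_{p',p}(B)$. So $M$ is a simple $\mathbb F_p\bar B$-module. Under the second alternative we are done.

Under the first alternative, $\bar B$ is a $p'$-group. So $E_1=E/O_{p'}(E)$ has a normal Sylow $p$-subgroup $P$. The image $J_1$ of $J$ lies in $P\cap\Phi(E_1)$, which equals $\Phi(P)$ by the theorems of Schur–Zassenhaus and Maschke. Since $P/J_1$ is cyclic, so is $P$. Therefore all $p$-chief factors of $E$ are $E$-isomorphic. One of them is a chief factor of $B\in\mathfrak F$, so $M$ is 𝔉-central. ∎

## 6. Solubly saturated and saturated formations

Let 𝔉 be a solubly saturated (equivalently, Baer-local) formation. We recall the following from [6, Chapter 1, 1.6, 1.15 and 2.6].

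* $\mathfrak F=\{G:Z_{\mathfrak F}(G)=G\}$.
* The canonical definition of 𝔉 is its unique composition definition whose values at primes satisfy $F(p)=\mathfrak N_pF(p)\subseteq\mathfrak F$ and whose value on non-abelian factors is 𝔉. The formations $F(p)$ may be empty.
* An abelian $p$-chief factor $M$ of $G$ is 𝔉-central if and only if $G/C_G(M)\in F(p)$.

For saturated 𝔉, the $F(p)$ form the canonical local satellite used in [7].

A group acting faithfully on an $\mathbb F_p$-module and trivially on its composition factors is a $p$-group. So, for a non-zero $\mathbb F_pA$-module $V$,

$$\text{all composition factors of }V\text{ are 𝔉-central}\iff A/C_A(V)\in F(p). \tag{2}$$

**Lemma 9.** $\mathfrak F_\Phi=\mathfrak F_l=\{G: G/O_{p',p}(G)\in F(p)\text{ for all }p\text{ dividing }|G|\}$.

*Proof.* Call the last class 𝔏. Recall that $O_{p',p}(G)$ is the intersection of the centralizers of the chief factors of order divisible by $p$. The class 𝔏 is a local formation, so it is saturated. All chief factors of an 𝔏-group are 𝔉-central, so $\mathfrak L\subseteq\mathfrak F$. Every saturated subformation of 𝔉 lies in $\mathfrak F_\Phi$. It therefore suffices to prove $\mathfrak F_\Phi\subseteq\mathfrak L$.

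Let $B\in\mathfrak F_\Phi$, let $p$ divide $|B|$, and apply Proposition 2. In the first alternative, all chief factors of $B$ of order divisible by $p$ are abelian and 𝔉-central, so $B/O_{p',p}(B)\in F(p)$. In the second, the same conclusion follows from (2). ∎

**Proof of Theorem 3.** Since $\mathfrak F=\{G:Z_{\mathfrak F}(G)=G\}$, induction along a chief series shows that condition 1 is equivalent to (Z).

Let $(G,N)$ be a monolith with $N$ non-abelian, and let $N\le H\le G$. Then $N$ is a direct product of minimal normal subgroups $N_i$ of $H$, and $H$ is a subdirect product of the groups $H/C_H(N_i)$. So $N\le Z_{\mathfrak F}(H)$ if and only if $H\in\mathfrak F$. By Lemma 9, condition 3 is therefore (c1) and (c2) for non-abelian socles.

Assume condition 2. Let $G=N\rtimes A$ be a monolith with $N$ a $p$-group, $p\in\pi$. For $B\le A$, formula (2) shows that $N\le Z_{\mathfrak F}(NB)$ if and only if $B\in F(p)$. So (c1) follows from the heredity of $F(p)$. In the situation of (c2), $A$ is $F(p)$-critical, so $A\in\mathfrak F_l=\mathfrak F_\Phi$. By Theorem 1, conditions 1–3 are sufficient.

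It remains to show that a π-solution satisfies condition 2. Let $p\in\pi$, let $A$ be a group, and put $V=\mathbb F_pA$ and $X=V\rtimes A$.

If $A\in F(p)$ and $B\le A$, then $B$ is hypercentral on $V$ by (2), (Res) and (†). So $B\in F(p)$ by (2).

If $A$ is $F(p)$-critical, then $V$ has an eccentric composition factor. By (Det), some $\mathfrak F_\Phi$-subgroup of $X$ is not hypercentral on that factor. Its image in $A$ lies in $\mathfrak F_\Phi$ but not in $F(p)$, so this image is $A$. Hence $A\in\mathfrak F_l$. ∎

**Proof of Theorem 4.** Here $\mathfrak F_l=\mathfrak F$.

Let 𝔉 be a π-solution. By Theorem 3, only heredity remains to be proved. By Lemma 9 and (Z),
$$\mathfrak F=\{G:G/O_{p',p}(G)\in F(p)\text{ for all }p\in\pi\text{ dividing }|G|\}.$$
These $F(p)$ are hereditary by Theorem 3, and $H\cap O_{p',p}(G)\le O_{p',p}(H)$ for $H\le G$. So 𝔉 is hereditary.

Conversely, assume the stated conditions. Each $F(p)$ is hereditary [3, IV.3.16], so only the second half of condition 3 needs checking. Let $(G,N)$ be as there, and choose $p\in\pi$ dividing $|N|$. Since $G\notin F(p)$, it has an $F(p)$-critical subgroup $B$, and $B\in\mathfrak F$. We have $O_{p',p}(NB)=1$ and $NB\notin F(p)$, so $NB\notin\mathfrak F$. Hence $NB=G$, and $G/N\in\mathfrak F$. ∎

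**Remark.** Every construction above produces soluble groups from soluble data. So, for classes of soluble groups, Theorems 1 and 4 remain true with "group" meaning "soluble group" throughout. This extends Theorem B of [7] in the same way.

## 7. Proof of Theorem 5

For distinct primes $q,r$, say that $G$ *has the arrow* $q\to r$ if some $r$-element $x$ of $G$ normalizes, but does not centralize, some $q$-subgroup $Q$. The metanilpotent subgroup $Q\langle x\rangle$ then has the same arrow. (The arrows form the $N$-critical graph of Vasil'ev and Murashka; compare [12].) By Frobenius' theorem, a group with no arrow starting at $q$ is $q$-nilpotent.

The groups without a given arrow $q\to r$ form a hereditary formation. Closure under subgroups and direct products is clear. For quotients, suppose an $r$-element of $G/K$ normalizes a $q$-subgroup $R/K$. By the Frattini argument, it lifts to an $r$-element normalizing a Sylow $q$-subgroup of $R$. The lift centralizes that Sylow subgroup, so the original element centralizes $R/K$.

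### Part 1

Define hereditary formations $f(p)$ as follows.

* For $p>5$, $f(p)$ consists of the groups all of whose arrows start at $p$.
* For $p\in\{2,3,5\}$, $f(p)$ consists of the groups each of whose arrows starts at $p$ or is one of $2\to3$, $3\to2$.

Each $f(p)$ contains 𝔑, and each $f(p)$-critical group is metanilpotent. Factoring out a normal $p$-subgroup preserves every arrow that does not start at $p$, so $\mathfrak N_pf(p)=f(p)$. For $p\ne5$, the groups in $f(p)$ are soluble, by Frobenius' theorem and Burnside's $p^aq^b$-theorem.

Let 𝔉 be the Baer-local formation of all groups $G$ such that

* $G/C_G(M)\in f(p)$ for every abelian $p$-chief factor $M$, and
* $G/C_G(M)\in f(5)$ for every non-abelian chief factor $M$.

*Each $f(p)$ is contained in 𝔉.* Let $G\in f(p)$. The condition on abelian $p$-chief factors holds. So does the condition on non-abelian factors, since these occur only when $p=5$. Let $M$ be an abelian $q$-chief factor with $q\ne p$. Every prime $r\ne q$ dividing $|G/C_G(M)|$ gives an arrow $q\to r$ in a quotient of $G$. So either $G/C_G(M)$ is a $q$-group, or $q\in\{2,3\}$ and it is a $\{2,3\}$-group. In both cases it lies in $f(q)$.

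It follows that $F(p)=f(p)$ for all $p$. By Lemma 9, $\mathfrak F_l$ contains all soluble 𝔉-groups, and in particular all metanilpotent groups.

*𝔉 is hereditary.* Let $H\le G\in\mathfrak F$, let $M=R/S$ be a chief factor of $G$, and put $C=C_G(M)$. If $M$ is an abelian $p$-group, then $HC/C\in f(p)$. If $M$ is non-abelian, then $(H\cap R)/(H\cap S)$ is $H$-isomorphic to a normal subgroup of $HC/C$, and $HC/C\in f(5)\subseteq\mathfrak F$. In both cases the chief factors of $H$ between $H\cap S$ and $H\cap R$ satisfy the defining conditions.

*𝔉 is a ℙ-solution.* Conditions 1 and 2 of Theorem 3 hold, as does the first half of condition 3. Let $(G,N)$ be as in the second half. Then $G\notin f(5)$, so $G$ has a metanilpotent subgroup $B\notin f(5)$. The group $NB$ is a subdirect product of the groups it induces on its non-abelian minimal normal subgroups. Since $NB\notin f(5)$, we get $NB\notin\mathfrak F$. So $NB=G$, and $G/N$ is metanilpotent and lies in $\mathfrak F_l$.

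*$\mathfrak F_l$ is not a ℙ-solution.* The arrows of $A_5$ are $2\to3$, $3\to2$ and $5\to2$. So $A_5\in f(5)$ and $A_5\notin f(2)$. By Lemma 9, $A_5\notin\mathfrak F_l$.

Let $V$ be a non-trivial simple $\mathbb F_5A_5$-module, and put $X=V\rtimes A_5\in f(5)$. Every $\mathfrak F_l$-subgroup $U$ of $X$ maps onto a proper subgroup of $A_5$. So $VU$ is a soluble 𝔉-group, and hence lies in $\mathfrak F_l$. Therefore $V\le\mathrm{Int}_{\mathfrak F_l}(X)$. But $V\rtimes X/C_X(V)\cong X\notin\mathfrak F_l$, so $V\not\le Z_{\mathfrak F_l}(X)$.

### Part 2

Let 𝔉 be the class of groups that induce a group of prime-power order on each abelian chief factor, and only inner automorphisms on each non-abelian chief factor.

A monolith lies in 𝔉 exactly when it is non-abelian simple, or has the form $N\rtimes A$ with $N$ abelian and $A$ of prime-power order. So (Z) holds for π = ℙ, as does the "only if" part of Theorem 1(b). The saturated formations 𝔑 and $\mathfrak N_q\mathfrak N_r$ lie in 𝔉, and hence in $\mathfrak F_\Phi$.

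Let $(G,N)$ be a monolith outside 𝔉. We must find $H\ge N$ with $H/N\in\mathfrak F_\Phi$ and $H\notin\mathfrak F$.

* If $N$ is non-abelian, take $H=N\langle x\rangle$ with $x\notin N$. Then $x$ induces an outer automorphism on $N$, so $H\notin\mathfrak F$.
* If $N$ is abelian and $G=N\rtimes A$ with $A$ nilpotent, take $H=G$.
* Otherwise $G=N\rtimes A$, where $N$ is a $p$-group, $O_p(A)=1$ and $A$ is not nilpotent. Then $A$ is not $q$-nilpotent for some $q\ne p$, so it has a subgroup $B=Q\langle x\rangle$ witnessing an arrow $q\to r$. Take $H=NB$. If $H\in\mathfrak F$, then $B/O_p(B)$ is nilpotent, because $N$ is faithful. This gives $[Q,x]\le Q\cap O_p(B)=1$, a contradiction.

So 𝔉 is a ℙ-solution by Theorem 1.

It is not hereditary, since it contains $A_9$ but not the Frobenius group $C_7\rtimes C_6\le S_7\le A_9$. It is not solubly saturated, since the formation $F(7)$ would then contain $C_2$ and $C_3$ but not $C_6$. ∎
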